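# Closed-form twists for all triangular r-matrices with solvable carrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyakhovsky, Stolin and Kulish quantized a family of classical r-matrices in the Borel subalgebra of so(M) by twists that are finite products of exponentials. We construct a twist of this form for every skew-symmetric solution of the classical Yang–Baxter equation with solvable carrier, in every complex Lie algebra. This covers all solutions in a Borel subalgebra of any simple Lie algebra, and all solutions with nilpotent or unimodular carrier.

## 1. Introduction

Let $\mathfrak g$ be a complex Lie algebra, and let $r\in\Lambda^2\mathfrak g$ solve the classical Yang–Baxter equation (CYBE). We write $x\wedge y=x\otimes y-y\otimes x$. A *twist quantizing* $r$ is an element $F\in U(\mathfrak g)^{\otimes2}[[h]]$ such that

$$F_{12}(\Delta\otimes\mathrm{id})(F)=F_{23}(\mathrm{id}\otimes\Delta)(F),\qquad(\varepsilon\otimes\mathrm{id})F=(\mathrm{id}\otimes\varepsilon)F=1,\tag{1}$$

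with $F\equiv1\bmod h$ and $F-F_{21}\equiv hr\bmod h^2$.

The *carrier* of $r$ is the smallest subspace $\mathfrak f\subset\mathfrak g$ with $r\in\mathfrak f\otimes\mathfrak f$. It is a subalgebra, and the inverse of $r$ is a nondegenerate 2-cocycle on it [D].

### Previous results

Drinfeld [D] proved that a twist always exists, using the Campbell–Hausdorff series. A Fedosov-type recursion is given in [ESW]. These constructions produce infinite expansions. Closed formulas have been obtained for the following special families.

* The abelian, Jordanian and extended Jordanian twists are constructed in [R, O, GZ, KLM], and chains of them in [KLO].
* Lyakhovsky, Stolin and Kulish [LSK] used nonlinearly deformed generators to construct *full* chains for $so(M)$, whose carriers contain the maximal nilpotent subalgebra. Full chains were then found for $sp(2N)$ [AKL] and $G_2$ [BLLMT]. Tolstoy [T] gave a general procedure for chains of extended Jordanian twists, including superalgebras.
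* In the analytic setting there are explicit cocycles for negatively curved Kählerian groups [BG], and for abelian extensions associated with essentially bijective 1-cocycles [BGNT1, GM, BGNT2]. The latter correspond to carriers with a Lagrangian ideal.
* The recent paper [BGNT3] treats a class of double crossed products that includes affine groups and many Frobenius seaweeds. Kalmykov [K] treats the mirabolic algebra using Whittaker vectors.

### The new result

Call an element of $U(\mathfrak f)[[h]]$ *elementary* if it is obtained from scalars, $h$ and elements of $\mathfrak f$ by finitely many of the following operations: sums, products, exact divisions by $h$, and the maps $x\mapsto e^x$ and $x\mapsto\log(1+x)$ for $x\equiv0\bmod h$.

**Theorem A.** *Let $r\in\Lambda^2\mathfrak g$ be any solution of the CYBE whose carrier $\mathfrak f$ is solvable. Then $r$ is quantized by a twist*

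$$F=\exp(a_1\otimes b_1)\cdots\exp(a_N\otimes b_N),$$

*where $N$ is finite and $a_i\in U(\mathfrak f)[[h]]$, $b_i\in hU(\mathfrak f)[[h]]$ are elementary. If $\mathfrak f$ is nilpotent, then $a_i,b_i\in U(\mathfrak f)[h]$.*

Theorem B below gives the formula. It follows that the universal R-matrix $F_{21}F^{-1}$ is also a finite product of this kind, and that both converge for small $h$ in finite-dimensional representations.

Theorem A applies in particular to two classes.

1. **All solutions $r\in\Lambda^2\mathfrak b$, where $\mathfrak b$ is a Borel subalgebra of any semisimple Lie algebra.** This includes every r-matrix of [LSK]. It gives strictly more already for $so(5)$; see Section 7.
2. **All solutions with unimodular carrier**, since unimodular symplectic Lie algebras are solvable [C, Theorem 11].

Nonzero nilpotent carriers are never Frobenius. They can have arbitrarily large derived length and need not have a Lagrangian ideal [BC].

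To my knowledge, a finite closed formula was not previously known for either class, or even for all nilpotent carriers. The theorem makes no claim about nonsolvable carriers or about unitarity.

The proof uses Vergne's polarization [V] and the principle that composing intertwiners produces a twist [EV]. Our normalization of the intertwiners is a formal analogue of the Kohn–Nirenberg ansatz in [BGNT3]. The new ingredient is a locality property of the group law (Lemma 4), which makes the resulting twist factor into finitely many exponentials.

## 2. The formula

Let $\dim\mathfrak f=2n$. Normalize the cocycle $\omega$ so that

$$r=\sum_{k=1}^nX_k\wedge E_k$$

for every *symplectic basis*, meaning a basis with $\omega(X_k,E_l)=\delta_{kl}$ and $\omega(X_k,X_l)=\omega(E_k,E_l)=0$.

**Lemma 1.** *There is a symplectic basis with a total order $\prec$ such that:*

* *every initial segment spans an ideal of $\mathfrak f$, and $[\mathfrak f,\mathfrak f]$ is one of these ideals;*
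* *$E_1\prec\dots\prec E_n$, and $E_k\prec X_k$ for all $k$.*

*Proof.* Lie's theorem gives an ordered basis with the first property. Let $E_1$ be its first vector. Let $X_1$ be the first vector not orthogonal to $E_1$, scaled so that $\omega(X_1,E_1)=1$. Replace every other basis vector $v$ by

$$v-\omega(v,E_1)X_1+\omega(v,X_1)E_1.$$

The new vectors are orthogonal to $E_1$ and $X_1$. The flag is unchanged, because $\omega(v,E_1)=0$ for $v\prec X_1$. Repeat with the remaining vectors. ∎

Fix such a basis and put

$$D_l=\{k:X_k\prec E_l\},\qquad I_l=\{1,\dots,l\}\setminus D_l,\qquad I_l'=I_l\setminus\{l\}.$$

Then $D_l\subset\{1,\dots,l-1\}$ and $D_1\subset D_2\subset\cdots$. Define

$$\mathfrak p_l=\langle E_1,\dots,E_l\rangle,\qquad\mathfrak p=\mathfrak p_n,\qquad\mathfrak m_l=\mathfrak p_l^\perp=\mathfrak p\oplus\langle X_k:k>l\rangle,$$

$$\mathfrak a_l=\mathfrak p_l\oplus\langle X_k:k\in D_l\rangle,\qquad\mathfrak a_l^-=\mathfrak p_{l-1}\oplus\langle X_k:k\in D_l\rangle.$$

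Both $\mathfrak a_l$ and $\mathfrak a_l^-$ are spanned by initial segments, so they are ideals.

Let $\hat{\mathfrak f}=\mathfrak f\oplus\mathbb Cc$ be the central extension with bracket $[x,y]^\wedge=[x,y]+\omega(x,y)c$.

**Lemma 2.** *Each $\mathfrak m_l$ is a subalgebra of $\mathfrak f$, and $[\mathfrak m_{l-1},\mathfrak p_l]\subset\mathfrak p_l$. For $x\in\mathfrak m_l$ and $e\in\mathfrak p_l$ we have $[x,e]^\wedge=[x,e]\in\mathfrak p_l$. In particular, each $\mathfrak p_l$ is a subalgebra of both $\mathfrak f$ and $\hat{\mathfrak f}$.*

*Proof.* We have $\mathfrak m_0=\mathfrak f$. If $\mathfrak m_{l-1}$ is a subalgebra, then $\mathfrak p_l=\mathfrak a_l\cap\mathfrak m_{l-1}$ is an ideal in it. For $x,y\in\mathfrak m_l$ and $e\in\mathfrak p_l$, the cocycle identity then gives

$$\omega([x,y],e)=-\omega([y,e],x)-\omega([e,x],y)=0.$$

So $\mathfrak m_l$ is a subalgebra. The rest follows from $\omega(\mathfrak m_l,\mathfrak p_l)=0$. ∎

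Let $\hat G$ be the local Lie group of $\hat{\mathfrak f}$, and let $P_l,P$ be the subgroups corresponding to $\mathfrak p_l,\mathfrak p$. All group computations take place near the identity. For $q\in\mathbb C^n$ set

$$s(q)=e^{q_nX_n}\cdots e^{q_1X_1}\in\hat G.$$

Every $g\in\hat G$ has a unique factorization

$$g=e^{z(g)c}\,p\,s(q),\qquad p\in P.\tag{2}$$

We write $q_I$ for $q$ with all coordinates outside $I$ set to zero. The symbols $q_{\le l}$, $q_{<l}$ and $q_{>l}$ have the analogous meaning. Define the scalar functions

$$\varphi(q,y)=z\big(s(q)s(y)\big),\qquad\varphi_m(q,y)=\varphi(q_{\le m},y)-\varphi(q_{<m},y),$$

$$\theta_x(q)=\frac d{dt}\Big|_{t=0}z\big(s(q)e^{tx}\big),\qquad\alpha_l(q)=\theta_{E_l}(q_{<l}).$$

Since $\varphi(0,y)=\varphi(q,0)=0$, we have $\varphi=\sum_m\varphi_m$.

Lemma 6 shows that all these functions are *exponential polynomials*: finite sums of polynomials times exponentials of linear forms. Its proof computes them from the structure constants in finitely many steps.

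Let $\lambda_{kl}$ be the coefficient of $E_l$ in $[X_k,E_l]$. Put $L_\lambda(x)=\lambda^{-1}\log(1+\lambda x)$, with $L_0(x)=x$. Define the *deformed generators* $\sigma_l\in hU(\mathfrak p_l)[[h]]$ successively by

$$\boxed{\ \sigma_l=L_{\lambda_{ll}}\Big(e^{-\sum_{k<l}\lambda_{kl}\sigma_k}\big(hE_l-\alpha_l(\sigma_1,\dots,\sigma_{l-1})\big)\Big).\ }\tag{3}$$

Here and below, substitution into a function of $q$ is ordered: $q^a\mapsto\sigma^a:=\sigma_1^{a_1}\cdots\sigma_n^{a_n}$.

**Theorem B.** *For each $l$, the elements $\sigma_k$ with $k\in I_l$ commute. Each $\varphi_m(q,y)$ depends on $q$ only through $q_{I_m}$. For $I=I_l$ or $I=I_l'$, put*

$$C_I=\exp\frac{\varphi_1(\sigma\otimes1,\,1\otimes\sigma_I)}h\ \cdots\ \exp\frac{\varphi_n(\sigma\otimes1,\,1\otimes\sigma_I)}h.$$

*Then*

$$\boxed{\ F=F_n\cdots F_1,\qquad F_l=C_{I_l}^{-1}\,\exp(X_l\otimes\sigma_l)\,C_{I_l'}\ }\tag{4}$$

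*is a twist quantizing $r$. If $X_1,\dots,X_n$ span a subalgebra, then all $C_I=1$ and*

$$F=e^{X_n\otimes\sigma_n}\cdots e^{X_1\otimes\sigma_1}.$$

## 3. The scalar functions

Differentiating the factorization (2) of $s(q)e^{tx}$ gives

$$s(q)\,x=\big(\theta_x(q)c+\pi_x(q)\big)s(q)+v_x\big(s(q)\big).\tag{5}$$

Here $\pi_x(q)\in\mathfrak p$, and $v_x=\sum_kv_x^k(q)\,\partial/\partial q_k$ is a vector field. Taking Taylor series, we regard (5) as an identity in $U(\hat{\mathfrak f})[[q]]$. For $x\in\mathfrak p$, both $v_x$ and $\theta_x$ vanish at $0$.

**Lemma 3.** *Suppose that $\mathfrak a=\mathfrak p_l\oplus\langle X_k:k\in D\rangle$ is an ideal of $\mathfrak f$, where $D\subset\{1,\dots,l\}$. Let $\hat A$ be the normal subgroup with Lie algebra $\mathfrak a\oplus\mathbb Cc$, and let $a\in\hat A$.*

(a) *We have $s(q)a=e^{\zeta c}p\,s(q+\tau)$, where $p\in P_l$ and $\tau$ is supported on $D$. Both $\zeta$ and $\tau$ depend only on $a$ and $q_{\le l}$.*

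(b) *For every $g\in\hat G$, the difference $z(s(q)ga)-z(s(q)g)$ is independent of $q_{>l}$.*

*Proof.* (a) Put $u=q_{\le l}$. The map

$$\mathbb C\times P_l\times\mathbb C^D\ni(\zeta,p,\tau)\longmapsto e^{\zeta c}p\,s(u+\tau)s(u)^{-1}$$

takes values in $\hat A$, because $\hat A$ is normal. It is a local isomorphism onto $\hat A$ for $u=0$, and hence for small $u$. Applying its inverse to $s(u)as(u)^{-1}$ gives

$$s(u)a=e^{\zeta c}p\,s(u+\tau).$$

Now multiply on the left by $s(q_{>l})$, which normalizes $P_l$ by Lemma 2.

(b) Write $s(q)g=e^{\zeta c}p\,s(q')$. The difference in question is $z(s(q')a)$. By (a), it depends on $q'$ only through $q'_{\le l}$.

Let $\hat M_l$ be the subgroup with Lie algebra $\mathfrak m_l\oplus\mathbb Cc$. The vector $q'_{\le l}$ is determined by the coset

$$\hat M_l\,s(q'_{\le l})=\hat M_l\,s(q)g=\hat M_l\,s(q_{\le l})g.$$

This coset is independent of $q_{>l}$. ∎

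We apply Lemma 3 to $\mathfrak a_l$, and also to $\mathfrak a_l^-$ with $l-1$ in place of $l$. Denote the group corresponding to $\mathfrak a_l^-\oplus\mathbb Cc$ by $\hat A_l^-$.

**Lemma 4 (locality).** *For $k\in D_m$, the function $\varphi_m(q,y)$ is independent of both $q_k$ and $y_k$. In particular, it depends on $q$ only through $q_{I_m}$.*

*Proof.* Let $(\tilde q,\tilde y)$ differ from $(q,y)$ only in coordinates indexed by $D_m$. Then $s(\tilde q)s(\tilde y)=s(q)s(y)a$, where

$$a=s(y)^{-1}s(q_{<m})^{-1}s(\tilde q_{<m})s(\tilde y)\in\hat A_m^-.$$

The element $a$ does not involve the common coordinates $q_j=\tilde q_j$ with $j\ge m$. By Lemma 3(b), neither does $\varphi(\tilde q,\tilde y)-\varphi(q,y)$. Hence $\varphi_m(\tilde q,\tilde y)=\varphi_m(q,y)$. ∎

**Lemma 5.**

(a) *The vector field $v_{E_l}$ involves only the $\partial/\partial q_k$ with $k\in D_l$. Its coefficients depend only on $q_{\le l}$.*

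(b) *We have $\lambda_{kl}=0$ for $k\in D_l$, and*

$$\theta_{E_l}(q)=\alpha_l(q)+e^{\sum_{k<l}\lambda_{kl}q_k}\,\frac{e^{\lambda_{ll}q_l}-1}{\lambda_{ll}}.\tag{6}$$

*The fraction means $q_l$ if $\lambda_{ll}=0$.*

(c) *We have $\theta_{E_l}=q_l+O(|q|^2)$ and $\varphi=O(|(q,y)|^3)$.*

*Proof.* Lemma 3(a) for $\mathfrak a_l$ gives (a). It also shows that $\theta_{E_l}$ depends only on $q_{\le l}$.

(b) If $k\in D_l$, then $[X_k,E_l]\in\mathfrak a_l^-$, so $\lambda_{kl}=0$. By Lemma 3(a),

$$s(q_{<l})e^{tE_l}=e^{\zeta(t)c}p(t)\,s(q_{<l}+\tau(t)),\tag{7}$$

with $p(t)\in P_l$, $\tau(t)$ supported on $D_l$, and $\zeta'(0)=\alpha_l(q)$. Reducing modulo $\hat A_l^-$ shows that

$$p'(0)\equiv e^{\sum_{k<l}\lambda_{kl}q_k}E_l\pmod{\mathfrak p_{l-1}}.$$

By Lemma 2, the operator $\operatorname{ad}X_l$ on $\hat{\mathfrak f}$ preserves $\mathfrak p_{l-1}$ and $\mathfrak p_l\oplus\mathbb Cc$. It sends $E_l$ to $\lambda_{ll}E_l+c$ modulo $\mathfrak p_{l-1}$. So the $c$-component of $\operatorname{Ad}(e^{q_lX_l})p'(0)$ is the second term of (6). Multiplying (7) on the left by $e^{q_lX_l}$ and differentiating gives (6).

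(c) For $\eta\in\hat{\mathfrak f}$, put $\beta_q(\eta)=\frac d{dt}\big|_0z(e^{t\eta}s(q))$. The linear form $\beta_q$ vanishes on $\mathfrak p$, and $\beta_0$ is the $c$-component. Therefore

$$\theta_{E_l}(q)=\beta_q\big(\operatorname{Ad}(s(q))E_l-E_l\big)=\sum_kq_k\,\omega(X_k,E_l)+O(|q|^2).$$

Next write $s(q)s(y)=e^\eta s(q+y)$. The expansion of $\eta$ starts in degree two, with a combination of the brackets $[X_k,X_l]^\wedge$. These have no $c$-component, so $\varphi$ has no terms of degree at most two. ∎

**Lemma 6.** *The functions $\varphi$ and $\theta_{E_l}$ are exponential polynomials. If $\mathfrak f$ is nilpotent, they are polynomials.*

*Proof.* It suffices to prove the assertion for $z(g(t))$, where $g(t)=e^{t_1b_1}\cdots e^{t_db_d}$ and the $b_i$ are basis vectors. Let $\mathcal E$ be the ring of exponential polynomials in $t$. It is closed under differentiation and integration in each variable.

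Write $g(t)=\prod_be^{u_b(t)b}$, with the basis taken in the order $c,E_1,\dots,E_n,X_n,\dots,X_1$. Then $u_c=z(g)$.

Put $\mathfrak n=[\mathfrak f,\mathfrak f]\oplus\mathbb Cc$. Its elements are ad-nilpotent on $\hat{\mathfrak f}$. Call a factor $e^{u(t)b}$ *admissible* if $u$ is linear, or if $b\in\mathfrak n$ and $u\in\mathcal E$. The adjoint matrix of an admissible factor has entries in $\mathcal E$. Hence $d\gamma\,\gamma^{-1}$ has coefficients in $\mathcal E$ for every finite product $\gamma$ of admissible factors.

Extend $\prec$ by making $c$ the least element. We show by descending induction that every factor $e^{u_bb}$ is admissible.

If $b\notin\mathfrak n$, then $u_b$ is linear, since $\hat{\mathfrak f}/\mathfrak n$ is abelian.

Now let $b\in\mathfrak n$. Let $g'$ be the ordered subproduct of the factors indexed by $b'\succ b$, and put $\gamma=gg'^{-1}$. By induction, $\gamma$ is a product of admissible factors. Modulo the ideal spanned by the $b'\prec b$, the line $\mathbb Cb$ is an ideal, and in the quotient group

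$$\gamma=\exp\big(e^{\ell(t)}u_b(t)\,b\big).$$

Here $e^\ell$ is the scalar by which the factors to the left of $e^{u_bb}$ act on that line. The function $\ell$ is linear, because $\mathfrak n$ acts trivially on the line. Thus $d(e^\ell u_b)$ is the $b$-coefficient of $d\gamma\,\gamma^{-1}$. Integration gives $u_b\in\mathcal E$.

If $\mathfrak f$ is nilpotent, then so is $\hat{\mathfrak f}$. In that case $\ell=0$, and the same proof works with polynomials in place of $\mathcal E$. ∎

## 4. The deformed generators

For $x\in\hat{\mathfrak f}$ put

$$\rho(x)=v_x+h^{-1}\theta_x.$$

For a nonzero number $h$, this is the action of left-invariant vector fields on functions of the form $e^{zc}p\,s(q)\mapsto e^{z/h}f(q)$. So $\rho$ is a representation of $\hat{\mathfrak f}$ with $\rho(c)=h^{-1}$. The commutation relations are polynomial in $h^{-1}$, so they also hold for formal $h$.

Put $w_k=q_k/h$ and

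$$\mathcal O=\mathbb C[[q,h]],\qquad\mathcal M_l=\mathbb C[w_1,\dots,w_l][[h]],\qquad\mathcal M=\mathcal M_n\supset\mathcal O.$$

Then $\rho$ acts on $\mathcal M[h^{-1}]$ and preserves $\mathcal O[h^{-1}]$.

**Lemma 7.** *The map $u\mapsto\rho(u)1$ is a bijection $U(\mathfrak p_l)[[h]]\to\mathcal M_l$.*

*Proof.* Let $j\le l$. By Lemma 5, $\rho(E_j)$ preserves $\mathcal M_l$. Modulo $h$, it is multiplication by $w_j$ plus a linear vector field. Hence, modulo $h$, a PBW monomial $E^a$ is sent to $w^a$ plus terms of lower degree. The map is therefore bijective modulo $h$. Both modules are topologically free, so it is bijective. ∎

Let $S:\mathcal M\to U(\mathfrak p)[[h]]$ be the inverse map. It is $\mathbb C[[h]]$-linear and satisfies

$$S(1)=1,\qquad S(\rho(e)f)=e\,S(f)\quad(e\in\mathfrak p).\tag{8}$$

**Lemma 8.**

(a) *If $f\in\mathcal M_l$, and $g\in\mathcal M$ is independent of $w_k$ for all $k\in D_l$, then $S(fg)=S(f)S(g)$.*

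(b) *The restriction of $S$ to $\mathbb C[w_k:k\in I_l][[h]]$ is an algebra homomorphism.*

(c) *We have $S(q^a)=\sigma^a$, with $\sigma_l$ given by (3). Moreover, $\sigma_l=hE_l+O(h^2)$ and $\varepsilon(\sigma_l)=0$.*

*In particular, the $\sigma_k$ with $k\in I_l$ commute.*

*Proof.* (a) By Lemma 5(a), multiplication by $g$ commutes with $\rho(\mathfrak p_l)$. Since $S(f)\in U(\mathfrak p_l)[[h]]$, we get

$$\rho\big(S(f)S(g)\big)1=\rho(S(f))g=g\,\rho(S(f))1=gf.$$

Part (b) is a special case of (a).

(c) Put $\tilde\sigma_l=S(q_l)\in hU(\mathfrak p_l)[[h]]$. Applying (a) repeatedly, with $g$ the variable of largest index in a monomial, gives $S(q^a)=\tilde\sigma^a$.

By (8), $S(\theta_{E_l})=hE_l$. The second term of (6) involves only $q_{I_l}$. So (b) gives

$$hE_l=\alpha_l(\tilde\sigma)+e^{\sum_{k<l}\lambda_{kl}\tilde\sigma_k}\,\frac{e^{\lambda_{ll}\tilde\sigma_l}-1}{\lambda_{ll}}.$$

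Solving for $\tilde\sigma_l$ yields the recursion (3), so $\tilde\sigma_l=\sigma_l$. The last two assertions follow inductively from (3), since $\alpha_l=O(|q|^2)$. ∎

## 5. The twist equation

Write $U=U(\mathfrak f)$. Let $\bar s(y)\in U[[y]]$ be the image of $s(y)$, and put

$$T(y)=e^{y_n\rho(X_n)}\cdots e^{y_1\rho(X_1)}.$$

Let $\mu(q,y)$ be the $q$-coordinate of $s(q)s(y)$ in (2). Taylor's formula gives

$$(T(y)f)(q)=e^{\varphi(q,y)/h}f(\mu(q,y)).\tag{9}$$

Every monomial of $\varphi$ contains both a $q$-variable and a $y$-variable, and $\mu(0,0)=0$. Hence $T(y)$ maps $\mathcal O$ into $\mathcal M[[y]]$, and it maps $(q,h)^N$ into $(y,h)^N\mathcal M[[y]]$. We therefore have a continuous map

$$\Phi:\mathcal O\to U[[y,h]],\qquad\Phi f=\bar s(y)^{-1}S(T(y)f).$$

For a series $R=\sum_aR_ay^a$ with coefficients in $U^{\otimes j}[[h]]$, write

$$R^\sigma=\sum_aR_a\otimes\sigma^a\in U^{\otimes(j+1)}[[h]].$$

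Thus $R^\sigma$ is obtained by applying $S$ in the variables $y$. Set

$$K=\Phi1,\qquad J=K^\sigma.$$

Since $K(0)=1$, we have $J\equiv1\bmod h$.

**Proposition 9.** $(\Delta\otimes\mathrm{id})(J)\,J_{12}=(\mathrm{id}\otimes\Delta)(J)\,J_{23}$.

*Proof.* We extend all maps linearly after inverting $h$.

*Step 1: $\Phi$ is an intertwiner.* Let $\rho_y$ denote $\rho$ acting in the variables $y$. We claim that

$$\Phi(\rho(x)f)=(x+\rho_y(x))\Phi f\qquad(x\in\mathfrak f).\tag{10}$$

In this step, $\theta_x,\pi_x,v_x$ are taken in the variables $y$. Applying $\rho$ to (5) and using (8) gives

$$S\big(T(y)\rho(x)f\big)=(h^{-1}\theta_x+\pi_x+v_x)\,S(T(y)f).$$

Projecting (5) to $U[[y]]$ gives

$$v_x(\bar s^{-1})=-x\bar s^{-1}+\bar s^{-1}\pi_x.$$

Hence $\bar s^{-1}\circ(\pi_x+v_x)=(x+v_x)\circ\bar s^{-1}$ as operators. This proves (10).

*Step 2: uniqueness.* We claim that

$$(\Phi f)^\sigma=\Delta(Sf)\,J\qquad(f\in\mathcal O).\tag{11}$$

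Let $Q(f)$ be the difference of the two sides. Then $Q(1)=0$ and $Q(hf)=hQ(f)$. By (8) and (10),

$$Q\big(h\rho(E_l)f\big)=h\,\Delta(E_l)\,Q(f).$$

On $\mathcal O/h\mathcal O=\mathbb C[[q]]$, the operator $h\rho(E_l)$ is multiplication by $\theta_{E_l}$. These functions generate the maximal ideal, by Lemma 5(c). Thus

$$\mathcal O=\mathbb C+h\mathcal O+\sum_lh\rho(E_l)\mathcal O.$$

So if all values of $Q$ are divisible by $h^N$, they are all divisible by $h^{N+1}$. Hence $Q=0$.

*Step 3: associativity.* Write $K=\sum_aK_ay^a$, and let $y'$ be a new set of variables. Exponentiating (10) gives

$$\Phi\big(T(y')1\big)=\bar s(y')\,T_y(y')K,$$

where $T_y(y')$ is $T(y')$ acting in the variables $y$. Apply $(\cdot)^\sigma$ in $y$, and use (11) on each coefficient of $y'$:

$$\Delta\big(S(T(y')1)\big)\,J=\sum_a\bar s(y')K_a\otimes S\big(T(y')q^a\big).$$

Multiply on the left by $\Delta(\bar s(y'))^{-1}=\bar s(y')^{-1}\otimes\bar s(y')^{-1}$. This gives

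$$\Delta(K(y'))\,J=\sum_aK_a\otimes(\Phi q^a)(y').$$

The sum converges $(y',h)$-adically. Apply $(\cdot)^\sigma$ in $y'$ and use (11) again:

$$(\Delta\otimes\mathrm{id})(J)\,J_{12}=\sum_aK_a\otimes\Delta(\sigma^a)J=(\mathrm{id}\otimes\Delta)(J)\,J_{23}.\qquad∎$$

## 6. Factorization

Put $C(y)=S(T(y)1)$, so that $K(y)=\bar s(y)^{-1}C(y)$.

By (9), $T(y)1=\prod_me^{\varphi_m/h}$. By Lemma 4, the $m$-th factor depends on $q$ only through $q_{I_m}$. The product of the preceding factors lies in $\mathcal M_m[[y]]$. Lemma 8 therefore gives

$$C(y)=e^{\varphi_1(\sigma,y)/h}\cdots e^{\varphi_n(\sigma,y)/h}.\tag{12}$$

**Lemma 10.** *For each $l$,*

$$K(y_{<l})^{-1}K(y_{\le l})=C(y_{I_l'})^{-1}\,e^{-y_lX_l}\,C(y_{I_l}).\tag{13}$$

*In particular, this series involves only the variables $y_k$ with $k\in I_l$.*

*Proof.* Put $u=C(y_{<l})\,C(y_{I_l'})^{-1}$. The two arguments differ only in coordinates indexed by $D_l$. For $m\ge l$ we have $D_l\subset D_m$, so by Lemma 4 the corresponding factors of (12) agree and cancel in $u$. Thus

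$$u\in U(\mathfrak p_{l-1})[[y,h]].$$

By Lemma 2, $X_l$ normalizes $\mathfrak p_{l-1}$, and it acts on it in the same way in $\mathfrak f$ and in $\hat{\mathfrak f}$. Hence $u^*=e^{y_lX_l}ue^{-y_lX_l}$ lies in $U(\mathfrak p_{l-1})[[y,h]]$, and

$$e^{y_l\rho(X_l)}\rho(u)=\rho(u^*)e^{y_l\rho(X_l)}.$$

By the definition of $C$, we have $T(y_{<l})1=\rho(u)T(y_{I_l'})1$. Applying $e^{y_l\rho(X_l)}$ gives $T(y_{\le l})1=\rho(u^*)T(y_{I_l})1$. Applying $S$ then gives

$$C(y_{\le l})=u^*C(y_{I_l}).$$

The left side of (13) is therefore

$$C(y_{<l})^{-1}e^{-y_lX_l}C(y_{\le l})=C(y_{I_l'})^{-1}\,u^{-1}e^{-y_lX_l}u^*\,C(y_{I_l}).$$

Since $u^{-1}e^{-y_lX_l}u^*=e^{-y_lX_l}$, this is the right side. ∎

**Proof of Theorem B.** The first two assertions are contained in Lemmas 8 and 4.

Let $R_l$ be the series (13), so that $K(y_{\le l})=K(y_{<l})R_l$. Lemma 8(a), applied to monomials in $y$, gives

$$K(y_{\le l})^\sigma=K(y_{<l})^\sigma R_l^\sigma.$$

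By Lemma 8(b) and (12),

$$R_l^\sigma=C_{I_l'}^{-1}\,e^{-X_l\otimes\sigma_l}\,C_{I_l}=F_l^{-1}.$$

Thus $J=F_1^{-1}\cdots F_n^{-1}=F^{-1}$. Inverting Proposition 9 gives the first equation in (1).

The counit conditions hold factor by factor. Indeed, $\varepsilon(X_l)=\varepsilon(\sigma_l)=0$ and $\varphi_m(0,y)=\varphi_m(q,0)=0$.

By Lemma 5(c), $C_I=1+O(h^2)$. Hence

$$F=1+h\sum_lX_l\otimes E_l+O(h^2),$$

so $F$ quantizes $r$.

Finally, suppose that the $X_k$ span a subalgebra of $\mathfrak f$. It is isotropic, so it is also a subalgebra of $\hat{\mathfrak f}$. The elements $s(q)$ then form a local subgroup, and $\varphi=0$. ∎

**Proof of Theorem A.** Ordered substitution into an exponential polynomial gives a finite linear combination of products $\prod_k\sigma_k^{a_k}e^{\nu_k\sigma_k}$, with $\nu_k\in\mathbb C$. By (3) and Lemma 6, every $\sigma_l$ is therefore elementary.

Let $I=I_l$ or $I_l'$. By Lemmas 4 and 6, there is a finite decomposition

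$$\varphi_m(q,y_I)=\sum_jf_j(q_{I_m})\,g_j(y_I)$$

into exponential polynomials. The left side vanishes when $q=0$ and when $y=0$. We may therefore subtract constants and assume that $f_j(0)=g_j(0)=0$.

The elements $f_j(\sigma)$ commute with one another, and so do the $g_j(\sigma)$. Hence the $m$-th factor of $C_I$ equals

$$\prod_j\exp\big(h^{-1}f_j(\sigma)\otimes g_j(\sigma)\big).$$

So (4) has the required form.

If $\mathfrak f$ is nilpotent, all $\lambda_{kl}$ vanish and all the scalar functions are polynomials. Then (3) gives $\sigma_l\in hU(\mathfrak p)[h]$, and so $a_i,b_i\in U(\mathfrak f)[h]$. ∎

## 7. Two examples in so(5)

**The Borel subalgebra.** Let $E_1,E_2,X_2,E_3$ be root vectors for $e_1+e_2,\ e_1,\ e_2,\ e_1-e_2$, normalized by

$$[X_2,E_2]=E_1,\qquad[X_2,E_3]=E_2.$$

Let $X_1$ and $X_3$ be the Cartan elements on which $(e_1,e_2)$ takes the values $(\frac12,\frac12)$ and $(\frac12,-\frac12)$, respectively. Take $\omega=(E_1^*+E_3^*)([\,\cdot\,,\cdot\,])$ and the order

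$$E_1\prec E_2\prec X_2\prec E_3\prec X_1\prec X_3.$$

The $X_k$ span a subalgebra. One finds $\alpha_1=\alpha_2=0$ and $\alpha_3=q_2^2/2$. Hence

$$F=e^{X_3\otimes\sigma_3}e^{X_2\otimes\sigma_2}e^{X_1\otimes\sigma_1},$$

where

$$\sigma_1=\log(1+hE_1),\qquad\sigma_2=hE_2e^{-\sigma_1/2},\qquad\sigma_3=\log\Big(1+hE_3-\tfrac{h^2}2E_2^2e^{-\sigma_1}\Big).$$

Thus (3) recovers the deformed generator $G_{2-1}$ of [LSK], with $e_1$ and $e_2$ interchanged.

**The maximal nilpotent subalgebra.** Relabel the four positive root vectors so that the nonzero brackets are

$$[X_1,X_2]=E_2,\qquad[X_1,E_2]=E_1.$$

Then $r=X_1\wedge E_1+X_2\wedge E_2$ solves the CYBE. Its carrier is exactly $N^+(so(5))$. Since the carrier is nilpotent, $r$ is not the r-matrix of a Jordanian chain.

With the order $E_1\prec E_2\prec X_2\prec X_1$, one finds

$$\alpha_2=\tfrac12q_1^2,\qquad\varphi=\big(q_1q_2+\tfrac16q_1^3\big)y_2+\tfrac12q_1y_2^2.$$

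Thus $\sigma_1=hE_1$ and $\sigma_2=hE_2-\frac{h^2}2E_1^2$. Formula (4) becomes

$$F=\exp\Big(-\tfrac12E_1\otimes\sigma_2^2\Big)\,\exp\Big(\big(\tfrac{h^2}3E_1^3-hE_1E_2\big)\otimes\sigma_2\Big)\,e^{X_2\otimes\sigma_2}\,e^{hX_1\otimes E_1}.$$
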